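# Computing every planar horseshoe with the fewest twist maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A procedure is given to construct a planar horseshoe with any prescribed folding pattern. The resulting map is polynomial and uniformly hyperbolic on the horseshoe. It is a composition of $w$ twist maps, where $w$ counts the half-turns between the least and the most wound leg, and we prove that fewer twist maps never suffice. The same number is the least number of Hénon maps whose composition contains a copy of the horseshoe, and we write these maps by an interpolation formula. Applications concern the degree of polynomial automorphisms, basins of attraction and the Wada property.

## 1. Introduction

Smale's horseshoe [1] explains chaos by stretching a square and laying it back across itself. With one folding there is little choice in how this is done. With many foldings, the legs can be stacked like an accordion, rolled into a spiral, or nested in exponentially many other ways. The choice determines how the periodic orbits are braided.

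López, Daza, Seoane and Sanjuán [2] composed piecewise maps to compute horseshoes with any number of foldings. The maps they write are accordions. They are continuous but not differentiable, and each folding requires new pieces.

Smooth accordions are also provided by Hénon maps [3, 4], and iterated paperfolding patterns occur for Hénon maps in higher dimensions [5]. For general patterns, smooth models belong to the theory of Bonatti and Langevin [6]. Turaev [7] approximates area-preserving maps by compositions of Hénon-like maps. Decompositions into twist maps are used in [8, 9], and twist maps are used in [10] to realize arbitrary braids. To our knowledge, none of these works determines how many elementary maps a given horseshoe requires.

Here we determine this number. To each folding pattern with $n$ legs we attach an integer $w$, its width, and prove the following.

1. The pattern is realized, with no additional legs, by a composition of $w$ polynomial twist maps (Theorem 1).
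2. No composition of fewer than $w$ twist maps contains a copy of such a horseshoe, in any coordinates (Theorem 2).
3. A composition of $w$ Hénon maps of degree at most $2n-1$, with rational coefficients, contains a copy (Theorem 3).

Several ingredients are borrowed. Our winding numbers are the local torsions of template theory [11] and the Morse numbers of meanders, which Fiedler and Rocha realized by boundary value problems [12]. The lower bound iterates the known fact that a twist map confines torsion to one half-turn [13]. Hyperbolicity is obtained from Shilnikov's cross form [14] near an anti-integrable limit [15].

Section 2 defines patterns and their width. Section 3 contains the construction, Sec. 4 proves that it is optimal, and Sec. 5 derives the Hénon formula. Applications follow in Sec. 6.

## 2. Folding patterns and their width

All maps of the plane below are smooth diffeomorphisms, and maps with a horseshoe preserve orientation. A *twist map* is one whose first component has nowhere vanishing derivative with respect to $y$. It remains a twist map when composed with a map that sends vertical lines to vertical lines. *Hénon maps* $(x,y)\mapsto(p(x)-\delta y,\kappa x)$, with $p$ a polynomial and $\delta\kappa\ne0$, are examples.

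We say that $F$ has a *horseshoe with $n\ge2$ legs* if the following holds in some positively oriented global coordinates $(u,v)$. For $Q=[-1,1]^2$, the set $Q\cap F^{-1}(Q)$ consists of disjoint strips $S_1,\dots,S_n$, numbered from left to right. On $S_a$, the relation $F(u,v)=(u',v')$ is equivalent to

$$u=U_a(u',v),\qquad v'=V_a(u',v),\qquad (u',v)\in Q. \tag{1}$$

Here $U_a,V_a:Q\to(-1,1)$ are smooth and have Lipschitz constant $\lambda<1$ in the maximum norm.

The usual properties follow at once. Orbits with itinerary $(a_m)_{m\in\mathbb Z}$ are the solutions of

$$u_m=U_{a_m}(u_{m+1},v_m),\qquad v_{m+1}=V_{a_m}(u_{m+1},v_m). \tag{2}$$

The right-hand side is a contraction in the supremum norm, so each itinerary has exactly one orbit. Hence $F$ is conjugate to the full shift on $n$ symbols on its maximal invariant set $\Lambda\subset Q$. Differentiating Eq. (1) gives

$$|\delta v|\le|\delta u|\quad\Longrightarrow\quad |\delta u|,\ |\delta v'|\le\lambda|\delta u'|, \tag{3}$$

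and a symmetric statement holds for $F^{-1}$. Thus $\Lambda$ is uniformly hyperbolic.

A *folding pattern* is a pair $(\Gamma,L)$. Here $L$ is a segment of the vertical axis, oriented upwards, and $\Gamma$ is a smooth simple oriented compact arc. They meet transversally at $n$ points, interior to both. Pairs related by an orientation-preserving diffeomorphism of the plane are identified. A $C^1$-small perturbation therefore does not change the pattern. We allow $\Gamma$ to pass around the ends of $L$.

The pattern of a horseshoe is given by $\Gamma=F([-1,1]\times\{0\})$ and $L=\{0\}\times[-1,1]$. There is one crossing in each leg.

Let $\theta$ be a continuous determination of the tangent angle of $\Gamma$. The *winding number* of the $a$-th crossing along $\Gamma$ is the integer $j_a$ with $|\theta-j_a\pi|<\pi/2$ there. The *width* is

$$w=\max_a j_a-\min_a j_a .$$

An identification of two pairs preserves the upward direction along the connected set $L$. It therefore shifts all the $j_a$ by one even integer, and $w$ depends only on the pattern.

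If $\Gamma$ is transverse to the whole axis, winding numbers are defined at all its crossings with the axis. Consecutive crossings at heights $y_b,y_{b+1}$ satisfy

$$j_{b+1}-j_b=(-1)^{j_b}\operatorname{sgn}(y_{b+1}-y_b), \tag{4}$$

because the piece between them can be deformed to a semicircle. The accordion, with heights $1,2,\dots,n$, has $w=1$. The spiral, with heights $1,n,2,n-1,\dots$, has $w=n-1$.

## 3. Draw, unwind and stretch

Fix a pattern of width $w$. We draw it with little turning, remove one half-turn at a time, and then thicken the arc into a horseshoe.

**Drawing.** Shorten the ends of $\Gamma$ so that its first and last crossings with the axis lie on $L$. Make it transverse to the two rays that complete $L$ to the axis.

Suppose that a piece of $\Gamma$ between consecutive crossings has both feet on the same ray. Choose such a piece whose feet are closest. Together with the ray it bounds a disc that contains no other part of $\Gamma$. We can therefore push it across the ray without changing the pattern. After finitely many steps no such piece remains.

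A crossing on the upper ray is now higher than its two neighbors along $\Gamma$. A crossing on the lower ray is lower than both. In either case Eq. (4) shows that its winding number lies strictly between those of its neighbors. Hence the extreme winding numbers are attained on $L$. They are $m=\min j_a$ and $m+w$, and Eq. (4) gives $w\ge1$.

Place the crossings at integer heights. Replace each piece between consecutive crossings by a tent in the same half-plane, made of two segments of slopes $\pm1$. The feet of two pieces on the same side do not interlace, so the tents are disjoint. Draw the two ends as straight continuations of length $1/4$.

On the tent joining crossings $b$ and $b+1$, the angle $\theta$ lies strictly between $j_b\pi$ and $j_{b+1}\pi$. Round the corners with $\theta$ monotone in each rounding. This gives a smooth arc with the same pattern and

$$m\pi<\theta<(m+w)\pi .$$

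Put $\sigma=(-1)^m$. The tangent angle of $\sigma\Gamma$ can then be taken in $(0,w\pi)$.

**Unwinding.** We claim that a simple arc $\gamma$ with tangent angle $\theta\in(0,k\pi)$ is the image of a segment $I\times\{0\}$ under $k$ maps of the form

$$T(x,y)=(g(x,y),\,x),\qquad \partial_y g<0. \tag{5}$$

If $k=1$, then $\gamma$ is a graph $x=f(y)$, $y\in I$. We extend $f$ smoothly to $\mathbb R$ and take $g=f(x)-y$.

If $k\ge2$, choose a smooth compactly supported function $c$ on the plane such that

$$c=\cot(\theta/k)\quad\text{on }\gamma .$$

Let $\Phi(\xi,y)$ be the solution of $dx/dy=c(x,y)$ with $x(0)=\xi$. Its derivative $\partial_\xi\Phi=\exp\int_0^y\partial_xc$ lies between two positive constants. Thus $Z(\xi,y)=(\Phi(\xi,y),y)$ is a diffeomorphism.

The derivative of $Z$ preserves the horizontal direction and sends $(0,1)$ to $(c,1)$. At a point of $\gamma$, the action of $Z^{-1}$ on angles therefore fixes the multiples of $\pi$ and sends $\theta/k$ to $\pi/2$. This action is increasing and commutes with adding $\pi$. Since

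$$\frac{\theta}{k}<\theta<\frac{\theta}{k}+(k-1)\pi ,$$

the tangent angle of $Z^{-1}\gamma$ lies in $(\pi/2,\ \pi/2+(k-1)\pi)$.

Let $R(x,y)=(-y,x)$ and $T=Z\circ R$. Then $T$ has the form (5), with $g(x,y)=\Phi(-y,x)$. The arc $T^{-1}\gamma$ has tangent angle in $(0,(k-1)\pi)$, and the claim follows by induction.

Applying the claim to $\sigma\Gamma$, we obtain maps $T_i=(g_i,x)$ such that

$$G=(X,Y)=\sigma\,T_w\circ\cdots\circ T_1\quad\text{satisfies}\quad G(I\times\{0\})=\Gamma .$$

**Stretching.** Write $L=\{0\}\times J$ and $Q=I\times J$. For $\varepsilon>0$ define

$$F_\varepsilon(u,v)=\big(\varepsilon^{-1}X(u,\varepsilon v),\ Y(u,\varepsilon v)\big). \tag{6}$$

The scalings and the sign $\sigma$ can be absorbed in $T_1$ and $T_w$. So $F_\varepsilon$ is a composition of $w$ twist maps.

Let $t_1<\dots<t_n$ be the points of $I$ with $G(t_a,0)\in L$. By transversality, $\partial_xX(t_a,0)\ne0$. Hence there are smooth functions $\psi_a$ near the origin with $\psi_a(0,0)=t_a$ and $X(\psi_a(\xi,\eta),\eta)=\xi$. Set

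$$U_a(u',v)=\psi_a(\varepsilon u',\varepsilon v),\qquad V_a(u',v)=Y\big(U_a(u',v),\varepsilon v\big). \tag{7}$$

For small $\varepsilon$ these functions take values in the interiors of $I$ and $J$, respectively. Their derivatives are $O(\varepsilon)$, and the ranges of the $U_a$ are disjoint.

Conversely, suppose that $(u,v)$ and its image both lie in $Q$. Then $G(u,0)$ is within $O(\varepsilon)$ of $L$. By compactness $u$ is close to some $t_a$, so $u=U_a(u',v)$. After an affine normalization of $I$ and $J$, we have exactly the conditions (1).

Let $(u_0,v_0)$ be the center of $Q$. After multiplying the first coordinate by $\varepsilon$, the pattern of this horseshoe is formed by $G(I\times\{\varepsilon v_0\})$ and $\{\varepsilon u_0\}\times J$. This pair converges in $C^1$ to $(\Gamma,L)$. For small $\varepsilon$ the pattern is therefore the prescribed one.

**Three refinements.** The stretching step uses only the pattern of $G(I\times\{0\})$, so we may modify the $T_i$ beforehand.

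To make them polynomial, take a large square centered at the origin and $\delta>0$ such that $-\partial_yg_i\ge2\delta$ on it. Approximate $g_i(x,0)$ and $\sqrt{-\partial_yg_i-\delta}$ there, in $C^1$, by polynomials $b(x)$ and $q(x,y)$. The polynomial

$$b(x)-\delta y-\int_0^y q(x,z)^2\,dz$$

is $C^1$-close to $g_i$ on the square. Its $y$-derivative is at most $-\delta$ everywhere, so it defines a global diffeomorphism of the form (5).

To preserve area instead, let $H_i=T_i\circ\cdots\circ T_1$, and let $\rho_i$ be the Jacobian determinant of $H_i^{-1}$. It lies between two positive constants, so

$$N_i(x,y)=\Big(x,\int_0^y\rho_i(x,z)\,dz\Big)$$

is a diffeomorphism, and $N_i\circ H_i$ preserves area. With $N_0=\mathrm{id}$, the maps $N_i\circ T_i\circ N_{i-1}^{-1}$ are area-preserving twist maps. Their product $N_w\circ H_w$ gives the same pattern, because $N_w$ preserves the oriented axis. Then $F_\varepsilon$ also preserves area.

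Finally, suppose that $w\le2$. The map $T_1$ already has the form $(f_1(x)-y,x)$. If $w=2$, the zero set of $g_2$ is a graph $y=f_2(x)$. Replacing $T_2$ by $(f_2(x)-y,x)$ changes $G$ by a diffeomorphism that fixes the axis pointwise. We then approximate the $f_i$ by polynomials.

We have proved the following.

**Theorem 1.** *Every folding pattern of width $w$ is the pattern of a horseshoe of a composition of $w$ twist maps. The composition can be chosen polynomial, or smooth and area-preserving. If $w\le2$, the factors can be chosen to be Hénon maps.*

For example, put $z=3-u^2-\varepsilon v$ and

$$F_\varepsilon(u,v)=\big((3-z^2-u)/\varepsilon,\ z\big),\qquad Q=[-\tfrac52,\tfrac32]\times[-4,4].$$

Here $X(t,0)=-(t^2+t-3)(t^2-t-2)$. Its zeros in $I$ are $-(1+\sqrt{13})/2$, $-1$ and $(\sqrt{13}-1)/2$. Their heights $3-t^2$ have ranks $1,3,2$. For small $\varepsilon$ this is the spiral horseshoe with three legs.

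## 4. Fewer twist maps are not enough

A shorter composition might conceivably contain the horseshoe in a distorted position, or among other invariant sets. The following notion covers both possibilities.

Let $F_0$ have a horseshoe $\Lambda$. We say that $F_1$ *contains a copy* of it if there are

- a path of diffeomorphisms $F_s$ from $F_0$ to $F_1$, continuous in $C^1$ on compact sets, and
- a continuous family of embeddings $h_s:\Lambda\to\mathbb R^2$, starting at the inclusion,

such that $F_s\circ h_s=h_s\circ F_0$ and every $h_s(\Lambda)$ is uniformly hyperbolic. Periodic orbits move by an isotopy along the path, so a copy has the same braid types as the original. A horseshoe is a copy of itself.

The derivative of an orientation-preserving diffeomorphism acts on tangent lines. This action lifts to increasing maps of the angle $\theta\in\mathbb R$ that commute with $\theta\mapsto\theta+\pi$ and depend continuously on the point. Two lifts differ by a constant multiple of $\pi$.

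At a saddle fixed point $p$, a lift advances the unstable direction by $\tau(p)\pi$, where $\tau(p)$ is an integer. The differences $\tau(p)-\tau(p')$ do not depend on the lift. Up to a common sign, they do not depend on the coordinates either. Being integers, they are constant along a path as above.

We first compute them for a horseshoe. Choose the lift that sends the angle $0$ along the horizontal midline to the tangent angle of $\Gamma$. By Eq. (3), the connected set $S_a\times[-\pi/4,\pi/4]$ is sent to angles within $\pi/4$ of a single multiple of $\pi$. Evaluating at the point that is mapped to the $a$-th crossing shows that this multiple is $j_a\pi$. The fixed point $p_a\in S_a$ has its unstable direction in this cone, so

$$\tau(p_a)=j_a. \tag{8}$$

Now let $F$ be a composition of $k$ twist maps. Inserting pairs of reflections $(x,y)\mapsto(x,-y)$, we may assume that each factor preserves orientation. A twist map never sends a vertical direction to a vertical direction. Since the plane is connected, it has a lift that sends $\pi/2$ into $(\pi/2,3\pi/2)$ at every point.

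By monotonicity and induction, the resulting lift of $F^M$ sends $\pi/2$ into $(\pi/2,\ \pi/2+Mk\pi)$. At a saddle fixed point $p$, it advances every angle by $M\tau(p)\pi$, up to an error of at most $\pi$. Letting $M\to\infty$ gives

$$0\le\tau(p)\le k. \tag{9}$$

Comparing Eqs. (8) and (9) proves the lower bound.

**Theorem 2.** *If a composition of $k$ twist maps contains a copy of a horseshoe of width $w$, then $k\ge w$.*

Factors that preserve the vertical direction do not count in this argument, since they have lifts that fix $\pi/2$.

## 5. Horseshoes from Hénon maps

The polynomial maps of Theorem 1 need not have polynomial inverses. We now reach the same count with Hénon maps, which do. Only a finite table of ranks and signs is retained from Sec. 3.

Define functions on the plane by $x_0=y$, $x_1=x$ and $x_{i+1}=g_i(x_i,x_{i-1})$, so that $H_i=(x_{i+1},x_i)$. Let $x_i^a$ and $\xi_i^a$ be the values of $x_i$ and $\partial x_i/\partial x$ at $(t_a,0)$. Then

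$$x_0^a=x_{w+1}^a=0,\qquad \xi_0^a=0,\qquad \xi_1^a=1,\qquad \xi_{w+1}^a\ne0 .$$

We may assume that, for each $1\le i\le w$, the numbers $x_i^a$ are distinct and the $\xi_i^a$ are nonzero. Indeed, this is achieved by a $C^1$-small compactly supported perturbation of $x_2,\dots,x_w$. Each $H_i$ remains a diffeomorphism, each $H_i\circ H_{i-1}^{-1}$ keeps the form (5), and the pattern is unchanged.

For $1\le i\le w$, let $r_i(a)\in\{1,\dots,n\}$ be the rank of $x_i^a$ among $x_i^1,\dots,x_i^n$. Put $r_0=r_{w+1}=0$. Let $e_i(a)=\operatorname{sgn}\xi_i^a$, so that $e_0=0$. Define $p_i$ as the unique polynomial of degree at most $2n-1$ with

$$p_i(r_i(a))=r_{i-1}(a)+r_{i+1}(a),\qquad p_i'(r_i(a))=e_i(a)\big(e_{i-1}(a)+e_{i+1}(a)\big) \tag{10}$$

for $a=1,\dots,n$. This is Hermite interpolation of integer data at the nodes $1,\dots,n$, so the coefficients are rational. The map is computed by the recursion

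$$z_0=\varepsilon v,\quad z_1=u,\quad z_{i+1}=p_i(z_i)-z_{i-1},\qquad P_\varepsilon(u,v)=\sigma\,(z_{w+1}/\varepsilon,\ z_w). \tag{11}$$

It is an area-preserving composition of $w$ Hénon maps.

To compare it with $F_\varepsilon$, set for $s\in[0,1]$

$$x_i^a(s)=(1-s)x_i^a+s\,r_i(a),\qquad \xi_i^a(s)=(1-s)\xi_i^a+s\,e_i(a).$$

For each $1\le i\le w$ the numbers $x_i^a(s)$ remain distinct. Also $\xi_i^a(s)\ne0$ for $1\le i\le w+1$. Define

$$g_i^s(x,y)=(1-s)g_i(x,y)-sy+q_i^s(x),$$

where $q_i^s$ has degree at most $2n-1$. We require that, at each point $(x_i^a(s),x_{i-1}^a(s))$,

$$g_i^s=x_{i+1}^a(s),\qquad \xi_i^a(s)\,\partial_xg_i^s+\xi_{i-1}^a(s)\,\partial_yg_i^s=\xi_{i+1}^a(s). \tag{12}$$

These conditions prescribe the value and the derivative of $q_i^s$ at $n$ distinct nodes. They determine it uniquely and continuously in $s$. The chain rule gives $q_i^0=0$, and Eq. (10) gives $q_i^1=p_i$.

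For $s>0$ we have $\partial_yg_i^s\le-s$, so all the maps $T_i^s=(g_i^s,x)$ are diffeomorphisms. Put $G_s=(X_s,Y_s)=\sigma\,T_w^s\circ\cdots\circ T_1^s$. By Eq. (12), the function $X_s(\cdot,0)$ vanishes at the $n$ distinct points $x_1^a(s)$, with nonzero derivative $\sigma\xi_{w+1}^a(s)$.

Apply Eqs. (6) and (7) to $G_s$ at these zeros. Work on a fixed large square that contains $Q$ and, in its interior, all points $(x_1^a(s),\sigma x_w^b(s))$. By compactness of $[0,1]$, for all small $\varepsilon$ the following hold uniformly in $s$:

- the map $(U_a^s,V_a^s)$ sends the square into itself;
- its derivative is $O(\varepsilon)$;
- the ranges of $U_1^s,\dots,U_n^s$ are disjoint.

The contraction (2) then gives an orbit for each itinerary, depending continuously on the itinerary and on $s$. Different itineraries give different orbits. The cone estimates (3) show that these orbits form a uniformly hyperbolic set. At $s=0$ this set is the horseshoe of $F_\varepsilon$, by uniqueness, and at $s=1$ the map is $P_\varepsilon$. Together with Theorem 2, this proves the following.

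**Theorem 3.** *Fix a folding pattern with $n$ legs and width $w$. For all sufficiently small $\varepsilon>0$, the composition of $w$ Hénon maps (10)–(11) contains a copy of a horseshoe with this pattern. No composition of fewer Hénon maps, of any degrees, contains one.*

## 6. Applications

### 6.1. Degree of polynomial automorphisms

We use the Jung–van der Kulk theorem with its degree formula [16, 4]. Every real polynomial automorphism of the plane of degree $d$ can be written as

$$A_k\circ E_k\circ\cdots\circ A_1\circ E_1\circ A_0 .$$

Here the $A_i$ are affine, $E_i(x,y)=(x,y+f_i(x))$, $\deg f_i\ge2$ and $d=\prod\deg f_i$. In particular, $d\ge2^k$.

After conjugation by $A_0$, the map consists of $k$ factors of the form $A\circ E_i$ with $A$ affine. Each of them either is a twist map or preserves the vertical direction. The argument of Sec. 4 gives $w\le k$ whenever the map contains a copy of a horseshoe of width $w$. (An affine map has a single value of $\tau$ and contains none.) Theorem 3 supplies an upper bound.

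**Corollary.** *The least degree $d$ of a real polynomial automorphism that contains a copy of a horseshoe with a given pattern satisfies*

$$2^w\le d\le(2n-1)^w .$$

The entropy bound $h_{\rm top}\le\log d$ of [4] gives only $d\ge n$, and accordions attain this value. The spiral with $n$ legs has the same entropy, but requires degree at least $2^{n-1}$.

### 6.2. Basins of attraction

The maps of [2] send the points that leave the square to attractors. Ours can do so with no additional factor. Assume that $\Gamma$ does not pass around $L$. More precisely, assume that it meets the axis only on $L$ and has all its heights in the interior of $J$.

Enlarge $I$ slightly on both sides to an interval $I'$. We can arrange that $Y(\cdot,0)\in\operatorname{int}J$ on $I'$, and that $|X(\cdot,0)|>2c_0>0$ on $I'\setminus\operatorname{int}I$. Choose $K>\max_{I'}|X(\cdot,0)|$ and put $D=[-K/\varepsilon,K/\varepsilon]\times J$.

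For small $\varepsilon$, take an increasing diffeomorphism $\varphi$ of $\mathbb R$ such that

- $\varphi$ is the identity on $I$;
- $\varphi$ maps $[-K/\varepsilon,K/\varepsilon]$ into $I'$;
- $\varphi'\le\varepsilon^2$ for $|u|\ge c_0/\varepsilon$.

The map $F(u,v)=F_\varepsilon(\varphi(u),v)$ is still a composition of $w$ twist maps, and it agrees with $F_\varepsilon$ on $Q$. It sends $D$ into its interior. It sends the closure of $D\setminus Q$ into the interior of the two caps $D\cap\{\pm u\ge c_0/\varepsilon\}$.

In the norm $\sqrt\varepsilon\,|\delta u|+|\delta v|$, the derivative of $F$ on the caps is $O(\sqrt\varepsilon)$. Each cap is therefore contracted into one of the two caps. Consequently, every orbit in $D$ either stays in $Q$ forever or converges to an attracting orbit of period one or two.

These properties are $C^1$-open on $D$. Approximating $\varphi$ by a polynomial with positive derivative, as in Sec. 3, makes $F$ polynomial.

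### 6.3. Wada basins

The Wada property was reported numerically in [2] for an accordion with three foldings. A standard argument from chaotic scattering [17] proves it for every pattern with at least three foldings, with exits defined as follows.

Let $W$ be the set of points whose forward orbits stay in $Q$. Solving Eq. (2) for $m\ge0$, with $v_0$ given, shows that $W$ is a compact union of disjoint leaves. There is one leaf for each forward itinerary, and it is a $\lambda$-Lipschitz graph over $v$.

Let $Q_0$ be the closed region between the two extreme leaves. The $b$-th *exit*, for $1\le b\le n-1$, is the region strictly between the last leaf in $S_b$ and the first leaf in $S_{b+1}$. There is one exit for each folding.

Call an arc in $Q$ *full* if it is a graph over $u\in[-1,1]$ with slope at most $1$ in absolute value. It meets each leaf once, in order, and so it meets every exit. By Eq. (3), its part in $S_a$ is mapped onto a full arc, with horizontal expansion at least $1/\lambda$. Applying this to horizontal segments shows that $Q\cap F^{-1}(Q_0)$ is $Q_0$ with the exits removed.

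Let $B_b$ be the set of points that remain in $Q_0$ until they land in the $b$-th exit. These sets are disjoint and open in $Q_0$, and their union is $Q_0\setminus W$. Hence $\partial B_b\subset W$, with boundaries taken in $Q_0$.

Conversely, let $z\in W$ and $M\ge1$. The point $z$ lies on a horizontal segment of length at most $2\lambda^M$ that stays in $Q$ for $M$ steps and is mapped onto a full arc. This segment meets every $B_b$. Therefore $\partial B_b=W$ for all $b$, which is the Wada property when $n\ge4$.

## 7. Conclusions and Discussion

Every folding pattern of a planar horseshoe on one rectangle can be produced by a polynomial map. The least number of twist maps needed is exactly the width of the pattern, however many foldings it has. The construction requires a drawing of the pattern and the solution of $w-1$ scalar differential equations. A table of ranks and signs then gives an optimal composition of Hénon maps.

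Theorems 1 and 3 differ in one respect. In Theorem 1 the rectangle contains exactly the prescribed legs. In Theorem 3 the copy may belong to a larger invariant set, because the interpolating polynomials can create further crossings. We have avoided these crossings with $w$ Hénon maps when $w\le2$. How many Hénon maps are needed to avoid them for larger widths remains open.
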